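# Exact local few-mode Hamiltonians for curved quantum waveguides

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a quantum particle in a waveguide with curvature, torsion and a varying transverse profile. The known few-mode Hamiltonians for this problem are either approximate or nonlocal. We show that, at fixed energy and under an explicit gap condition, the omitted modes can be absorbed without error into the mass, gauge potential and scalar potential of a local Hermitian $N$-mode Schrödinger operator. This operator gives the exact spectrum, multiplicities, number of bound states and scattering matrix. It is the limit of a gauge-covariant iteration that starts from the Born-Huang Hamiltonian, converges geometrically and gives two-sided bounds at each step. The condition holds for thin guides, and for smooth planar guides of any width at any energy once $N$ exceeds an explicit bound. As an application, periodically bent and twisted tubes of width $\varepsilon$ have purely absolutely continuous spectrum up to energies of order $\varepsilon^{-3}$. Earlier results covered a bounded interval above the first threshold.

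## I. Introduction

Electrons in nanowires and cold atoms in elongated traps move freely along one direction and are confined in the others. Only finitely many transverse modes propagate at a given energy, so one would like to replace the Schrödinger equation by a few coupled equations on a line. Bends, twists and changes of the cross-section stand in the way, because they couple the propagating modes to infinitely many evanescent ones.

In the limit of vanishing width a single mode suffices, and the geometry enters through effective potentials [1–3]. Stockhofe and Schmelcher [4] treated finite width with general curvature, torsion and transverse profile. They derived an exact Hermitian Hamiltonian for infinitely many modes, its truncations to $N$ modes, and their local $\mathrm U(N)$ gauge structure. The error of the truncation was not estimated. Recent work has examined the torsion-induced gauge field at leading order [5], and special photonic bends for which the forward-propagation equations close on two channels [6].

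The strongest general error estimates come from adiabatic perturbation theory [7]. Lampart and Teufel [8] and Haag, Lampart and Teufel [9] construct, for every $j$, an effective operator whose spectrum is correct up to $O(\varepsilon^j)$ as the width $\varepsilon$ tends to zero. Its expansion involves differential operators of increasing order and ever more derivatives of the geometry. Such estimates cannot resolve effects smaller than all powers of $\varepsilon$. For example, they cannot decide whether two levels in distant wells are degenerate, or whether a very narrow band is flat.

Feshbach's elimination of the closed modes [10] is exact, but it yields an integro-differential equation. Local equivalents of such equations have been sought in several fields. Nuclear physics uses potentials built from the Wronskian of already known solutions [11]. For memory kernels, time-local generators are obtained from fixed-point equations [12]. Closest to our work are the center manifold reductions of elliptic equations in cylinders by Kirchgässner and Mielke [13,14], including Mielke's reduction for planar strips [15], and their versions for nonlocal equations [16]. These describe slowly growing *solutions* by ordinary differential equations, which can inherit a Hamiltonian structure.

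Here we reduce the *operator*. We prove that the quadratic form of $H-\mathcal E$ is congruent to the direct sum of a local second-order $N$-mode form and a strictly positive form. Spectra and eigenvalue counts therefore carry over along with the solutions. The main step is a Hermitian triangular factorization of the Feshbach operator, in the spirit of Gelfand, Levitan and Krein [17]. It has explicit constants, requires two derivatives of the data and allows for moving hard walls. To our knowledge such a reduction has not been given before. For the stationary problem below the omitted thresholds, it removes the error terms of Refs. [4,8,9]. It also enlarges the range of absolute continuity established in Refs. [18,19].

Section II brings the problem into a normal form, and Section III eliminates the closed modes. Section IV contains the factorization. Section V gives the exact few-mode Hamiltonian and its applications, and Section VI describes its gauge structure. Three technical steps are carried out in the appendices.

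## II. Adapted coordinates and fixed-energy normal form

We set $\hbar^2/2M=1$ and use the Tang frame of an infinite reference curve, as in Ref. [4]. The arc length is $s$, the normal coordinates are $x$, and a dot denotes $\partial_s$ at fixed $x$. The metric is $h^2ds^2+dx^2$ with $h=1-\kappa\hat n$, where $\kappa$ is the curvature and $\hat n$ is the component of $x$ along the Frenet normal. Thus $h$ is affine in $x$ and $|\nabla_\perp h|=|\kappa|$. Torsion enters through the dependence of $\hat n$ on $s$.

The particle moves in an open set $\mathcal M=\{(s,x):x\in\omega(s)\}$ with uniformly bounded cross-sections $\omega(s)$. Its Hamiltonian is $H=-\Delta+V$ with Dirichlet conditions and a bounded real potential. We assume that $h>0$ and that $1/h$, $\kappa$, $\dot h$ and $\ddot h$ are bounded. The symbols $\langle\cdot|\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(\omega(s))$, while $(\cdot|\cdot)$ includes the integration over $s$. Euclidean vector norms and the associated matrix norms are written $|\cdot|$.

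Fix a real energy $\mathcal E$. The form of $H-\mathcal E$ is

$$
q=\int ds\,dx\,\Big[h^{-1}|\dot\Psi|^2+h|\nabla_\perp\Psi|^2+h(V-\mathcal E)|\Psi|^2\Big].
$$

At fixed energy a rescaling of the wavefunction need not be unitary, and we choose $\Psi=h^{1/2}u$. The first two terms become $|\dot u+\dot hu/2h|^2$ and $|h\nabla_\perp u+u\nabla_\perp h/2|^2$. Integrating the mixed terms by parts gives, on $H^1_0(\mathcal M)$,

$$
q[u]=\int ds\,\big[\|\dot u\|^2+\langle u|L_\perp|u\rangle\big],\qquad L_\perp=-\nabla_\perp\cdot h^2\nabla_\perp+w,
\tag{1}
$$

$$
w=h^2(V-\mathcal E)-\frac{\kappa^2}{4}+\frac{3\dot h^2}{4h^2}-\frac{\ddot h}{2h}.
$$

The longitudinal kinetic term is now free of curvature.

Two forms are *congruent* if a bounded invertible map between their form domains carries one into the other. Congruence preserves invertibility and the Fredholm property of the associated map from the form domain to its dual. It also preserves the dimension of the kernel and the maximal dimension $n(\cdot)$ of a negative subspace. By the min-max principle, $n(H-\mathcal E)$ is the number of states below $\mathcal E$, which may be infinite.

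## III. Transverse mode decomposition and elimination of the closed modes

Let $\Phi(s):\mathbb C^N\to L^2(\omega(s))$ be a row of $N$ orthonormal transverse functions, and put $Q=1-\Phi\Phi^\dagger$. The functions need not be eigenmodes. We require that they lie in $H_0^1(\mathcal M)$ locally in $s$, and that $\dot\Phi$, $\ddot\Phi$, $\nabla_\perp\Phi$ and $L_\perp\Phi$ have norms bounded uniformly in $s$. Derivatives are taken inside $\mathcal M$, so $\dot\Phi$ need not vanish on a moving wall. Define

$$
\begin{gathered}
\mathbf F=\Phi^\dagger\dot\Phi=-\mathbf F^\dagger,\qquad \nabla_s=\partial_s+\mathbf F,\qquad \Gamma=Q\dot\Phi,\\
\mathbf W=\Phi^\dagger L_\perp\Phi+\Gamma^\dagger\Gamma,\qquad B=Q(L_\perp\Phi-\ddot\Phi)+2\Gamma\mathbf F .
\end{gathered}
\tag{2}
$$

The splitting $u=\Phi\psi+\xi$ identifies $H^1_0(\mathcal M)$ with $H^1(\mathbb R,\mathbb C^N)\oplus\mathcal Q$, where $\mathcal Q=\{\xi\in H_0^1(\mathcal M):\Phi^\dagger\xi=0\}$. Dropping $\xi$ gives the truncated operator

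$$
\mathbf H_0=-\nabla_s^2+\mathbf W .
\tag{3}
$$

This includes the Born-Huang Hamiltonian $\mathbf H^{\rm BH}$ of Ref. [4]. Let $\phi_n$ be the eigenmodes of $H_\perp=-\nabla_\perp^2+V$, with eigenvalues $E_n$, and let $D_{mn}=\langle\phi_m|h^{-2}|\phi_n\rangle$ for $m,n\le N$. The wavefunction expanded in Ref. [4] is $hu$. Hence the frame $\Phi=h^{-1}(\phi_1,\dots,\phi_N)\mathbf D^{-1/2}$ gives $\mathbf H_0=\mathbf D^{-1/2}(\mathbf H^{\rm BH}-\mathcal E)\mathbf D^{-1/2}$.

To find the coupling to $\xi$, we use $\Phi^\dagger\dot\xi=-\dot\Phi^\dagger\xi$ and integrate $\langle\dot\xi|\dot\Phi\psi\rangle$ by parts. There is no wall term because $\xi\in H_0^1(\mathcal M)$. The result is $q(\xi,\Phi\psi)=(\xi|B\psi-2\Gamma\nabla_s\psi)$, so that

$$
q[u]=\int ds\,\Big[|\nabla_s\psi-2\Gamma^\dagger\xi|^2+\psi^\dagger\mathbf W\psi+2\,\mathrm{Re}\langle\xi|B\psi\rangle\Big]+c[\xi],
$$

$$
c[\xi]=\int ds\,\big[\|\dot\xi\|^2+\langle\xi|L_\perp|\xi\rangle-4|\Gamma^\dagger\xi|^2\big].
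$$

We remove the derivative from the coupling with an independent momentum $p\in L^2(\mathbb R,\mathbb C^N)$. For $y=(\psi,p)^T$, set

$$
\hat q:=q[u]-\int ds\,|p-\nabla_s\psi+2\Gamma^\dagger\xi|^2=\ell_0[y]+2\,\mathrm{Re}(\xi|by)+c[\xi].
\tag{4}
$$

Here $by=B\psi-2\Gamma p$, and $\ell_0[y]=\int ds\,[2\,\mathrm{Re}\,p^\dagger\nabla_s\psi-|p|^2+\psi^\dagger\mathbf W\psi]$ is the form of

$$
\ell_0=J\nabla_s+\begin{pmatrix}\mathbf W&0\\0&-1\end{pmatrix},\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
$$

The equation $\ell_0y=0$ is $\mathbf H_0\psi=0$ written as a first-order system. Its propagator $U(s,t)$ satisfies $U^\dagger JU=J$. Along solutions $\partial_s|y|^2=2\,\mathrm{Re}\,p^\dagger(1+\mathbf W)\psi$, which gives the simple bound

$$
|U(s,t)|\le \exp\big[\tfrac12(1+\sup|\mathbf W|)\,|s-t|\big].
\tag{5}
$$

We make three assumptions. They may be checked in any convenient unit of length.

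**(H1) The omitted modes are closed.** There is a bounded Lipschitz function $\gamma(s)\ge\gamma_0>0$ such that, for every $s$ and every $\xi\in H_0^1(\omega(s))$ with $\Phi^\dagger\xi=0$,

$$
\langle\xi|L_\perp|\xi\rangle-4|\Gamma^\dagger\xi|^2\ge(\gamma^2+|\dot\gamma|)\|\xi\|^2 .
$$

We write $d(s,t)=|\int_t^s\gamma(r)\,dr|$.

**(H2) The retained modes grow more slowly than the omitted ones decay.** There are constants $C\ge1$ and $0<g\le\min(1,\gamma_0)$ such that

$$
|U(s,t)|\le C\,e^{d(s,t)-g|s-t|}\qquad\text{for all }s,t .
$$

**(H3) The coupling is small compared with this gap.** With $\sigma=\sup_s\|b(s)\|^2/2\gamma_0$,

$$
\eta:=\frac{C^2\sigma}{g^2}\le\frac1{16}.
$$

By (H1) and the boundedness of $w$ and $\Gamma$, the form $c$ is coercive on $\mathcal Q$ in the $H^1$ norm. For $f\in L^2(\mathcal M)$ there is therefore a unique $Gf\in\mathcal Q$ with $c(\xi,Gf)=(\xi|f)$ for all $\xi\in\mathcal Q$. Completing the square in Eq. (4) yields

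$$
\hat q=\ell_0[y]-(y|\Sigma y)+c[\xi+Gby],\qquad \Sigma=b^\dagger Gb\ge0 .
\tag{6}
$$

The operator $\Sigma$ is the Feshbach self-energy. In Appendix A we show that it has a Hermitian $2N\times2N$ integral kernel with

$$
|\Sigma(s,t)|\le\sigma\,e^{-d(s,t)} .
\tag{7}
$$

## IV. Hermitian factorization

We now remove the nonlocality. We seek a Hermitian matrix function $\mathbf R(s)$ and a Volterra operator $T=1+X$, with $(Xy)(s)=\int_{-\infty}^sX(s,t)y(t)\,dt$, such that

$$
\ell_0-\Sigma=T^\dagger(\ell_0-\mathbf R)\,T .
\tag{8}
$$

As the unknown we take a kernel $Y(s,t)$ on $t<s$, in the Banach space with norm $\|Y\|_*=\operatorname{ess\,sup}e^{d(s,t)}|Y(s,t)|$. It determines

$$
\begin{gathered}
X(s,t)=\int_s^\infty U(s,r)JY(r,t)\,dr,\qquad \mathbf S(s)=JX(s,s),\\
\mathbf R=\mathbf S+\mathbf S^\dagger,\qquad Z(s,t)=Y(s,t)-\mathbf R(s)X(s,t).
\end{gathered}
\tag{9}
$$

Put $m=C/g\ge1$. Since $d(r,t)=d(r,s)+d(s,t)$ for $t\le s\le r$, assumption (H2) gives

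$$
\|X\|_*\le m\|Y\|_*,\qquad |\mathbf R|\le2m\|Y\|_* .
\tag{10}
$$

As a function of $s>t$, the kernel $X(s,t)$ solves $\ell_0X=Y$. Differentiating $Xy$ also produces a term from the upper limit of integration. As operators, therefore, $\ell_0X=\mathbf S+Y$ and $(\ell_0-\mathbf R)X=\mathbf S+Z$. In particular $X$ maps $L^2$ boundedly into $H^1$. Expanding the right-hand side of Eq. (8) on $H^1$, we find

$$
T^\dagger(\ell_0-\mathbf R)T=\ell_0+(\mathbf S+\mathbf S^\dagger-\mathbf R)+\big(Z+Z^\dagger+X^\dagger\mathbf S+X^\dagger Z\big).
$$

The first bracket vanishes by Eq. (9). The second is an integral operator, and it is Hermitian because all other terms are. It is thus determined by its kernel on $t<s$, where $Z^\dagger$ and $X^\dagger\mathbf S$ do not contribute. Consequently Eq. (8) holds provided that, for $t<s$,

$$
Y(s,t)=-\Sigma(s,t)+\mathbf R(s)X(s,t)-\int_s^\infty X(r,s)^\dagger Z(r,t)\,dr=:\mathcal F(Y)(s,t).
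\tag{11}
$$

This equation can be solved by contraction. The integral has $*$-norm at most $\|X\|_*\|Z\|_*/2\gamma_0$, and $1/\gamma_0\le m$. With $a=m^2\|Y\|_*$, Eqs. (7) and (10) give

$$
m^2\|\mathcal F(Y)\|_*\le\eta+2a^2+\tfrac12a(a+2a^2)=\eta+\tfrac52a^2+a^3 .
$$

On the ball $a\le\frac43\eta\le\frac1{12}$ we have $\frac52a^2+a^3\le a/4\le\eta/3$, so $\mathcal F$ maps the ball into itself. The nonlinear terms of $\mathcal F$ are real bilinear and trilinear expressions in $Y$. The same estimates therefore bound its Lipschitz constant on the ball by $5a+3a^2\le7\eta<1$.

Hence the iteration $Y^{(0)}=0$, $Y^{(j+1)}=\mathcal F(Y^{(j)})$ converges to the unique solution in the ball, and

$$
|X(s,t)|\le\tfrac43\eta g\,e^{-d(s,t)},\qquad |\mathbf R|\le\frac{8\eta}{3m}\le\frac16,\qquad |\mathbf R-\mathbf R^{(j)}|\le\delta_j:=\tfrac83\eta\,(7\eta)^j .
\tag{12}
$$

The norm of $X$ on $L^2$ is at most $\frac43\eta$, so $T$ is invertible. Since $T^{-1}=1-XT^{-1}$, it is also an automorphism of the form domain $H^1\oplus L^2$. Equation (8) extends to that domain by density.

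Using $U^\dagger JU=J$, the first iterate takes the form

$$
\mathbf R^{(1)}(s)=\int_s^\infty\Sigma(s,r)\,U(r,s)\,dr+\text{h.c.}
$$

To this order, the amplitude at $r$ inside the self-energy is replaced by the amplitude propagated from $s$ with the truncated equation.

## V. The exact few-mode Hamiltonian

Write $z=Ty=(\tilde\psi,\tilde p)^T$ and split $\mathbf R$ into $N\times N$ blocks $\mathbf R_{ij}$. By Eq. (12), the matrix $\mathbf K=(1+\mathbf R_{22})^{-1}$ lies between $6/7$ and $6/5$. We define

$$
\boxed{\ \mathbf H_{\rm eff}=\mathbf H[\mathbf R]:=(\nabla_s-\mathbf R_{21})^\dagger\,\mathbf K\,(\nabla_s-\mathbf R_{21})+\mathbf W-\mathbf R_{11}\ }
\tag{13}
$$

through its closed form $q_{\rm eff}$ on $H^1(\mathbb R,\mathbb C^N)$. Like $\mathbf H_0=\mathbf H[0]$, it contains the energy $\mathcal E$ in its coefficients. We insert Eq. (8) into Eq. (6) and complete the square in $\tilde p$. With $v=\tilde p-\mathbf K(\nabla_s-\mathbf R_{21})\tilde\psi$, this gives

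$$
\hat q=q_{\rm eff}[\tilde\psi]-(v|\mathbf K^{-1}v)+c[\xi+Gby].
\tag{14}
$$

Let $\rho(s)=d(s,0)-g|s|/2$. We call a solution of $H\Psi=\mathcal E\Psi$ *tempered* if $e^{-\rho}u\in H_0^1(\mathcal M)$. Since $\rho\ge g|s|/2$, this includes bound states, scattering states and Bloch waves.

**Main result.** *Assume (H1)–(H3) at the energy $\mathcal E$.*

*(a) The tempered solutions form a space of dimension $2N$. They correspond one-to-one to the solutions of the ordinary differential equation $\mathbf H_{\rm eff}\tilde\psi=0$, through*

$$
y=T^{-1}\begin{pmatrix}\tilde\psi\\ \mathbf K(\nabla_s-\mathbf R_{21})\tilde\psi\end{pmatrix},\qquad u=\Phi\psi-Gby .
$$

*(b) The form of $H-\mathcal E$ is congruent to $q_{\rm eff}\oplus c$. Hence $\mathcal E$ lies in the spectrum, or essential spectrum, of $H$ exactly when $0$ lies in that of $\mathbf H_{\rm eff}$. Moreover,*

$$
\dim\ker(H-\mathcal E)=\dim\ker\mathbf H_{\rm eff}\le N,\qquad n(H-\mathcal E)=n(\mathbf H_{\rm eff}).
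$$

*(c) Every iterate $j\ge0$ gives the two-sided bound*

$$
n\big(\mathbf H[\mathbf R^{(j)}-\delta_j]\big)\le n(H-\mathcal E)\le n\big(\mathbf H[\mathbf R^{(j)}+\delta_j]\big).
$$

*(d) Suppose that outside an interval $[s_-,s_+]$ the guide consists of straight uniform leads, in which $\Phi$ is a constant row of eigenmodes. Then $\mathbf H_{\rm eff}=\mathbf H_0$ in the leads, and the scattering matrix of $\mathbf H_{\rm eff}\tilde\psi=0$ equals that of the waveguide at energy $\mathcal E$.*

Part (a) follows by comparing the stationary points of Eqs. (4) and (14). Appendix B justifies this for growing functions.

For part (b), Eqs. (4) and (14) show that $q$ and $q_{\rm eff}\oplus c$ become congruent once a negative definite form is added to each. Appendix C shows that these auxiliary forms can be cancelled. The spectral statements then follow from the coercivity of $c$. To bound the multiplicity, note that $z_1^\dagger Jz_2$ is constant for any two solutions of $(\ell_0-\mathbf R)z=0$. It vanishes if both are square integrable. The matrix $iJ$ has signature $(N,N)$, so such solutions span at most $N$ dimensions.

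For part (c), the form of $\mathbf H[\mathbf R]$ is the maximum of $(\ell_0-\mathbf R)[z]$ over $\tilde p$. It therefore decreases when $\mathbf R$ increases, as long as $|\mathbf R|<1$. The claim follows from (b) and Eq. (12). For $j=0$ it bounds the error of the truncation in Ref. [4].

For part (d), $b$ vanishes in the leads. The iteration (11) then preserves the set of kernels supported in $s_-\le t<s\le s_+$. Thus $\mathbf R=0$ and $z=y$ in the leads. The closed part $-Gby$ decays exponentially by Eq. (A1). By (a), the two problems have the same incoming and outgoing amplitudes. This completes the proof.

The form of condition (H3) cannot be improved in general. The argument applies equally when the transverse space is $\mathbb C^2$, where we can test it. Let $L_\perp$ have eigenvalues $\lambda_1=1-\alpha^2$ and $\lambda_2=(1+g)^2+4\alpha^2$, with eigenvectors rotating at a constant rate $\alpha$. Take the first eigenvector as $\Phi$. Then (H1) and (H2) hold with $\gamma=1+g$ and $C=1$, and $\eta=2\alpha^2/\gamma g^2$. In the rotating frame, solutions proportional to $e^{\nu s}$ obey

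$$
(\lambda_1+\alpha^2-\nu^2)(\lambda_2+\alpha^2-\nu^2)+4\alpha^2\nu^2=0 .
$$

At fixed $\eta$, the discriminant in $\nu^2$ is

$$
(\lambda_2-\lambda_1)^2-8\alpha^2(\lambda_1+\lambda_2)=4g^2(1-2\eta)+O(g^3).
$$

For $\eta>1/2$ and small $g$, all four exponents have the same $|\mathrm{Re}\,\nu|$. The tempered solutions then span zero or four dimensions, and (a) fails. In this generality the constant $1/16$ is thus within a factor of eight of the best possible one.

### Applications: Thin, highly excited and planar waveguides

*Thin guides.* Fix a curve and a transverse profile varying along it, and shrink the profile by a factor $\varepsilon$. We measure lengths in units of $\varepsilon$, so the physical energy is $\mathcal E/\varepsilon^2$. All data are then functions of $\varepsilon s$, with $h-1=O(\varepsilon)$ and $\nabla_\perp h=O(\varepsilon)$.

Let $\Phi$ span the lowest $N$ modes of $H_\perp$. As functions of $\varepsilon s$, let the curvature vector and $\Phi$ have two bounded derivatives, and let $E_{N+1}$ and $\Phi^\dagger H_\perp\Phi$ be bounded and Lipschitz. Consider energies in a bounded set for which

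$$
E_{N+1}-\max(E_N,\mathcal E)\ge\Delta>0\qquad\text{at every }s.
\tag{15}
$$

With $\boldsymbol\Lambda=\Phi^\dagger H_\perp\Phi-\mathcal E$ we have $L_\perp\Phi=\Phi\boldsymbol\Lambda+O(\varepsilon)$. Hence $\mathbf F$, $\Gamma$, $B$ and $\mathbf W-\boldsymbol\Lambda$ are all $O(\varepsilon)$. The left-hand side of (H1) is at least $(E_{N+1}-\mathcal E-O(\varepsilon))\|\xi\|^2$. For small $\varepsilon$ we may therefore take $\gamma^2=E_{N+1}-\mathcal E-\Delta/2$.

To verify (H2), put $\mathbf M=(\boldsymbol\Lambda^2+\Delta^2/16)^{1/2}$ and $I=\psi^\dagger\mathbf M\psi+|p|^2$, which is uniformly equivalent to $|y|^2$. Along solutions of $\ell_0y=0$,

$$
\dot I=2\,\mathrm{Re}\,p^\dagger(\mathbf M+\boldsymbol\Lambda)\psi+O(\varepsilon)I .
$$

On an eigenvector of $\boldsymbol\Lambda$ with eigenvalue $\lambda$, the matrix $(\mathbf M+\boldsymbol\Lambda)\mathbf M^{-1/2}$ is at most $2(\lambda+\Delta/4)^{1/2}$ if $\lambda\ge0$, and at most $\Delta^{1/2}/2$ if $\lambda<0$. By Eq. (15),

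$$
|\dot I|\le\big[2(\gamma^2-\Delta/4)^{1/2}+O(\varepsilon)\big]I .
$$

This gives (H2) with $C$ and $g$ independent of $\varepsilon$, so $\eta=O(\varepsilon^2)$. The frame given below Eq. (3) differs from $\Phi$ by $O(\varepsilon)$ and obeys the same estimates.

The reduction is therefore exact for all $\varepsilon$ below a threshold that is uniform in the energy window. The coefficients of the $j$th iterate have error $O(\varepsilon^{2j+2})$, and the operator remains of second order for every $j$.

For $N=1$ the window is $\mathcal E\le\inf E_2-\Delta$. This is the window in which Refs. [8,9] determine the spectrum up to arbitrary powers of $\varepsilon$. Part (b) now shows that *every eigenvalue in this window is simple*, whether isolated or embedded, and however far apart the wells that support it may be.

*Highly excited periodic tubes.* Since our constants are explicit, $N$ may grow as $\varepsilon\to0$. Let $V=0$, and let the cross-section be a fixed smooth bounded domain in $\mathbb R^2$, rotated by an angle whose first two derivatives with respect to $\varepsilon s$ are bounded. The $E_n$ are then constant.

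Put $\mathcal E_*=c_0/\varepsilon$, with $c_0>0$ to be chosen. By Weyl's law, $E_n/n$ tends to a positive constant. For small $\varepsilon$ there is thus an $N$ with

$$
2\mathcal E_*\le E_N\le3\mathcal E_*,\qquad E_{N+1}-E_N\ge\Delta,
$$

where $\Delta>0$ depends only on the cross-section. For $0\le\mathcal E\le\mathcal E_*$ let $k^2=E_N-\mathcal E$. Then $E_N\le2k^2$, and $|E_n-\mathcal E|\le k^2$ for $n\le N$.

Take $\Phi=(\phi_1,\dots,\phi_N)$, rotating with the cross-section. On the span of these modes, first and second transverse derivatives have operator norms $O(k)$ and $O(k^2)$, the latter by elliptic regularity. We now use $1/k$ as the unit of length. Uniformly in $N$,

$$
\mathbf F,\ \Gamma,\ B=O(\varepsilon),\qquad |\mathbf W|\le1+O(\varepsilon).
$$

The left-hand side of (H1) is at least $(1+\Delta/k^2-O(\varepsilon))\|\xi\|^2$.

Because $\varepsilon k^2\le3c_0$, the $O(\varepsilon)$ terms are small compared with $\Delta/k^2$ when $c_0$ is small. Using Eq. (5), we can take $\gamma^2=1+\Delta/2k^2$, $C=1$ and $g=\Delta/10k^2$. Then $\eta=O(\varepsilon^2k^4)=O(c_0^2)$, and (H3) holds for a sufficiently small fixed $c_0$. The exact reduction thus extends to physical energies $c_0\varepsilon^{-3}$, where the number of open modes is of order $1/\varepsilon$.

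If the tube is periodic, its band functions are analytic in the quasimomentum. The spectrum is then absolutely continuous apart from constant bands, which are eigenvalues of infinite multiplicity [19,20]. Part (b) excludes these. Hence, *for small $\varepsilon$, a smooth periodically bent and twisted tube has purely absolutely continuous spectrum in $[0,c_0\varepsilon^{-3}]$.* Bentosela, Duclos and Exner [18] for circular tubes, and Mamani and Verri [19] for twisted ones, obtained the interval $[0,E_1\varepsilon^{-2}+E]$ for fixed $E$ and sufficiently small $\varepsilon$.

*Planar guides of arbitrary width.* In the plane no small parameter is needed. Let the guide be the image of the strip $\mathbb R\times(0,\pi)$ under a conformal bijection $f$ with bounded derivative. For $u=\Psi\circ f$, the form of $H-\mathcal E$ is Eq. (1) with $h=1$ and $w=|f'|^2(V\circ f-\mathcal E)$. The form domains correspond, by conformal invariance of the Dirichlet integral and the Poincaré inequality on the strip.

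Let $\mu=\sup|w|$, and let $\Phi$ consist of the first $N\ge\max(1,4\mu)$ sine modes. Then $\Gamma=0$, $\|B\|\le\mu$ and $|\mathbf W|\le k^2:=N^2+\mu$. With $1/k$ as the unit of length, (H1) and (H2) hold for

$$
\gamma^2=\frac{(N+1)^2-\mu}{k^2}\in(1,4],\qquad C=1,\qquad g=\gamma-1=\frac{2N+1-2\mu}{k^2(\gamma+1)} .
$$

In these units $\|b\|\le\mu/k^2$, and so

$$
\eta\le\frac{(\gamma+1)^2}{2\gamma}\,\frac{\mu^2}{(2N+1-2\mu)^2}\le\frac94\cdot\frac1{36}=\frac1{16}.
$$

Thus *every such planar guide has, at every energy, an exact local Hamiltonian with any number $N\ge\max(1,4\mu)$ of modes.* The uniform spacing of the transverse wavenumbers, which makes this possible, also underlies Ref. [15]. For periodic planar guides, part (b) recovers the known absence of flat bands [21].

## VI. Gauge structure of the exact Hamiltonian

Consider a change of frame $\Phi\to\Phi\mathbf A^\dagger$, where $\mathbf A(s)$ is unitary with two bounded derivatives. From Eq. (2),

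$$
\mathbf F\to\mathbf A\mathbf F\mathbf A^\dagger+\mathbf A\dot{\mathbf A}^\dagger,\qquad \mathbf W\to\mathbf A\mathbf W\mathbf A^\dagger,\qquad \Gamma\to\Gamma\mathbf A^\dagger,\qquad B\to B\mathbf A^\dagger .
$$

In $B$, the terms $2\Gamma\dot{\mathbf A}^\dagger$ arising from $Q\ddot\Phi$ and from $2\Gamma\mathbf F$ cancel.

Let $\mathbf A$ act on both components of $y$. The kernels $U(s,t)$ and $\Sigma(s,t)$ are then multiplied by $\mathbf A(s)$ on the left and by $\mathbf A(t)^\dagger$ on the right. Assumptions (H1)–(H3) are therefore gauge invariant, and Eqs. (9) and (11) are covariant. Every iterate $\mathbf R^{(j)}$ transforms by conjugation, and $\mathbf H_{\rm eff}\to\mathbf A\mathbf H_{\rm eff}\mathbf A^\dagger$.

The exact operator can also be written with a single kinetic term, in the form used in Ref. [4] for the truncated one. Following that reference, we solve a Lyapunov equation,

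$$
\mathbf K\,\delta\mathbf F+\delta\mathbf F\,\mathbf K=\mathbf R_{12}\mathbf K-\mathbf K\mathbf R_{21}.
$$

Since $\mathbf K>0$, the solution $\delta\mathbf F$ is unique and skew-Hermitian. The equation states that $\mathbf P=-\mathbf K(\mathbf R_{21}+\delta\mathbf F)$ is Hermitian. With $\mathbf F_{\rm eff}=\mathbf F+\delta\mathbf F$ we have $\mathbf K(\nabla_s-\mathbf R_{21})=\mathbf K(\partial_s+\mathbf F_{\rm eff})+\mathbf P$. One integration by parts turns Eq. (13) into

$$
\mathbf H_{\rm eff}=-(\partial_s+\mathbf F_{\rm eff})\mathbf K(\partial_s+\mathbf F_{\rm eff})+\mathbf W-\mathbf R_{11}+\mathbf P\mathbf K^{-1}\mathbf P-\dot{\mathbf P}-[\mathbf F_{\rm eff},\mathbf P],
\tag{16}
$$

where $\dot{\mathbf P}$ is understood as a distribution.

The omitted modes thus change only the mass matrix, the gauge potential and the scalar potential. A unitary solution of $\dot{\mathbf A}=\mathbf A\mathbf F_{\rm eff}$ is Lipschitz, so it may be applied to the form $q_{\rm eff}$, and it removes $\mathbf F_{\rm eff}$. This gives a strictly diabatic $N$-mode representation with no truncation error.

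## VII. Brief conclusions

Under the explicit conditions (H1)–(H3), the stationary waveguide problem reduces exactly to a local, Hermitian and gauge-covariant $N$-mode Schrödinger operator. The Born-Huang Hamiltonian is the starting point of a convergent iteration for this operator. Exactness gives access to properties that asymptotic estimates cannot decide, such as the simplicity of all levels in the single-mode window and the absence of flat bands far above the first threshold.

The effective operator depends on the energy, and it is related to $H-\mathcal E$ by a congruence, not a unitary map. It therefore does not replace the results of Refs. [7,8] on time evolution or on higher-dimensional base manifolds. Evaluating its coefficients requires the Green function of the closed modes. In three dimensions a smallness condition remains, and we leave open whether thick tubes admit an exact reduction at all energies.

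## Appendix A: Decay of the closed-mode Green function

We adapt the argument behind Kato's inequality. Let $\xi=Gf$ and fix $s$. Put $\theta(t)=e^{-d(s,t)}$ and $n_\epsilon(t)=(\|\xi(t)\|^2+\epsilon^2)^{1/2}$. Then $\theta\xi/n_\epsilon\in\mathcal Q$ and $|\dot n_\epsilon|\le\|\dot\xi\|$, so

$$
\mathrm{Re}\,\big\langle\partial_t(\theta\xi/n_\epsilon)\big|\dot\xi\big\rangle=\dot\theta\,\dot n_\epsilon+\theta\,\frac{\|\dot\xi\|^2-\dot n_\epsilon^2}{n_\epsilon}\ge\dot\theta\,\dot n_\epsilon .
$$

We use $\theta\xi/n_\epsilon$ as a test function in the definition of $G$ and apply (H1):

$$
\int dt\,\Big[\dot\theta\,\dot n_\epsilon+(\gamma^2+|\dot\gamma|)\,\theta\,\frac{\|\xi\|^2}{n_\epsilon}\Big]\le\int dt\,\theta\,\|f\| .
$$

Away from $t=s$ we have $\ddot\theta\le(\gamma^2+|\dot\gamma|)\theta$, and $\dot\theta$ jumps by $-2\gamma(s)$ at $t=s$. Hence

$$
\int dt\,\dot\theta\,\dot n_\epsilon\ge2\gamma(s)n_\epsilon(s)-\int dt\,(\gamma^2+|\dot\gamma|)\,\theta\,n_\epsilon .
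$$

Since $0\le n_\epsilon-\|\xi\|^2/n_\epsilon\le\epsilon$, the limit $\epsilon\to0$ gives

$$
\|(Gf)(s)\|\le\frac1{2\gamma_0}\int dt\,e^{-d(s,t)}\|f(t)\| .
\tag{A1}
$$

It follows that $|(\Sigma y)(s)|\le\sigma\int e^{-d(s,t)}|y(t)|\,dt$. By the duality of $L^1$ and $L^\infty$, the operator $\Sigma$ has a kernel satisfying Eq. (7). The kernel is Hermitian because $G$ is self-adjoint.

## Appendix B: Tempered solutions

For each of the spaces $L^2$, $H^1\oplus L^2$ and $\mathcal Q$, we call $e^{\rho}$ times the space its growing version and $e^{-\rho}$ times the space its decaying version. All forms above extend continuously to pairings of a decaying with a growing function. We have $|\dot\rho|=\gamma-g/2$.

First consider $G$. For compactly supported $\xi\in\mathcal Q$, Agmon's weighted identity and (H1) give

$$
\mathrm{Re}\,c(e^{\mp\rho}\xi,e^{\pm\rho}\xi)=c[\xi]-\int ds\,\dot\rho^2\|\xi\|^2\ge\tfrac34g\gamma_0\,(\xi|\xi).
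$$

The weighted forms are thus bounded and, as for $c$ itself, coercive in $H^1$. By the Lax–Milgram theorem, $c$ pairs the decaying and growing versions of $\mathcal Q$ nondegenerately. Also, $G$ acts boundedly from each weighted $L^2$ space into the corresponding weighted $\mathcal Q$. These versions of $G$ agree by uniqueness, since the spaces are nested.

Next consider $T$. By Eq. (12), the kernel $e^{\pm\rho(s)}X(s,t)e^{\mp\rho(t)}$ is bounded by $\frac43\eta g\,e^{-g(s-t)/2}$. So $X$ has norm at most $1/6$ on both weighted $L^2$ spaces. The operator $Y$ is bounded there for the same reason, and $\ell_0X=\mathbf S+Y$ shows that $X$ maps into weighted $H^1$.

Thus $(y,\xi)\mapsto(Ty,\xi+Gby)$ is an automorphism of both weighted versions of $H^1\oplus L^2\oplus\mathcal Q$. By density, the polarized identities (4) and (14) hold between decaying and growing functions.

By Eq. (4), a growing pair $(y,\xi)$ is $\hat q$-orthogonal to all decaying pairs exactly when $u$ is a tempered solution and $p=\nabla_s\psi-2\Gamma^\dagger\xi$. By Eq. (14), the same condition reads

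$$
\mathbf H_{\rm eff}\tilde\psi=0,\qquad v=0,\qquad \xi=-Gby .
$$

The first two equations are equivalent to $(\ell_0-\mathbf R)z=0$.

It remains to check that every solution $z$ lies in the growing space. Equation (12) gives $C|\mathbf R|\le g/6$. Duhamel's formula, (H2) and Gronwall's inequality then yield

$$
|z(s)|\le C|z(0)|\,e^{d(s,0)-5g|s|/6}=C|z(0)|\,e^{\rho(s)-g|s|/3}.
$$

The differential equation bounds $\dot z$ in the same way. This proves part (a).

## Appendix C: Cancellation of the auxiliary momentum

We first establish a general fact. Let $\hat q$ be a bounded Hermitian form on a Hilbert space, represented by the operator $\hat Q$. Let $\iota_\tau$, $0\le\tau\le1$, be a norm-continuous family of bounded maps into this space with $\hat q[\iota_\tau v]\le-\beta(v|v)$ for some $\beta>0$. Then the restrictions of $\hat q$ to the $\hat q$-orthogonal complements of the ranges of $\iota_0$ and $\iota_1$ are congruent.

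Indeed, these complements are the kernels of the projections

$$
\Pi_\tau=\iota_\tau(\iota_\tau^\dagger\hat Q\iota_\tau)^{-1}\iota_\tau^\dagger\hat Q ,
$$

which are norm continuous and satisfy $\hat Q\Pi_\tau=\Pi_\tau^\dagger\hat Q$. For two projections at distance less than one, the operator

$$
O=\big[\Pi'\Pi+(1-\Pi')(1-\Pi)\big]\big[1-(\Pi-\Pi')^2\big]^{-1/2}
$$

satisfies $O\Pi=\Pi'O$, and its inverse is obtained by exchanging $\Pi$ and $\Pi'$ [22]. The symmetry of the projections gives $O^\dagger\hat Q=\hat QO^{-1}$. So $O$ preserves $\hat q$ and maps $\ker\Pi$ onto $\ker\Pi'$. Finitely many such steps connect $\tau=0$ with $\tau=1$.

We apply this to the form (4), with $v\in L^2(\mathbb R,\mathbb C^N)$, along two consecutive paths. The first is

$$
y=(0,v)^T,\qquad \xi=-\tau Gby .
$$

Along it, $\hat q=-(v|v)-(2\tau-\tau^2)(y|\Sigma y)\le-(v|v)$.

For the second path, let $T_\tau$ and $\mathbf R_\tau$ solve Eq. (8) with $\tau\Sigma$ in place of $\Sigma$. The contraction in Section IV is uniform in $\tau$, so $Y_\tau$ is continuous in $\tau$. Hence $T_\tau$ is norm continuous on $H^1\oplus L^2$, with $T_0=1$ and $T_1=T$. Take

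$$
y=T_\tau^{-1}(0,v)^T,\qquad \xi=-Gby .
$$

This path starts where the first one ends. Since $\Sigma\ge0$,

$$
\hat q=(\ell_0-\Sigma)[y]\le(\ell_0-\tau\Sigma)[y]=-\big(v\big|(1+\mathbf R_{\tau,22})v\big)\le-\tfrac56(v|v).
$$

At the start of the first path the range is $\{u=0\}$. By Eq. (4), the form on its complement is $q$. At the end of the second path the range is $\{\tilde\psi=0,\ \xi+Gby=0\}$. By Eq. (14), the form on its complement is $q_{\rm eff}\oplus c$. The two are therefore congruent, as claimed in part (b).
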